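\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\al{\alpha}
\def\Om{\Omega}
\def\La{\Lambda}
\def\vfi{\varphi}
\def\cA{\mathcal A}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\JR}{\mathrm{J\text{-}R}}
\newcommand{\comp}{\partial J\,\bar\circ\,}

\begin{document}
\title{A short route to almost classical solutions\\ of a singular parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Mucha and Rybka introduced a one-dimensional model of
the crystalline curvature flow and showed that $J$-regular data give rise to a
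unique almost classical solution. We give a short proof of this theorem, in
which no equations of motion for facets are solved. A single $L_1$ inequality
for the implicit time step shows that the variation of the slope does not grow
and that the non-faceted intervals shrink without splitting. At each
exceptional time one of these intervals is lost or the variation drops by at
least $\pi/2$. Hence the $\JR$ norm of the data bounds the number of such times.

\bigskip\noindent{\bf keywords:} singular parabolic equations, crystalline
curvature, monotone operators, facets, almost classical solutions

\section{Introduction}

When a curve moves by crystalline curvature, it develops flat pieces, called
facets, whose velocities depend on their lengths. Mucha and Rybka \cite{MR1}
isolated the analytical side of this phenomenon in the problem
\begin{equation}\label{eq}
\La_t\in\frac{\partial}{\partial s}\,\partial J(\La_s+s)
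\quad\hbox{in } S\times(0,T),\qquad \La(\cdot,0)=\La_0 .
\end{equation}
Here $S=\bR/2\pi\bZ$, and $J$ is a convex function which is affine between
consecutive points of the set
$\cA=\{\al_k=-\frac{3\pi}4+\frac{k\pi}2:\ k\in\bZ\}$, with
\begin{equation}\label{jot}
\partial J(\al_k)=\Big[\al_k-\frac\pi4,\ \al_k+\frac\pi4\Big].
\end{equation}
Their main result, \cite[Theorem 2.2]{MR1}, says that solutions with
$J$-regular data are {\it almost classical}. This means that the right-hand
side of (\ref{eq}) is given by an explicit nonlocal formula, and that the
equation holds pointwise, apart from finitely many times and the endpoints of
finitely many facets.

The proof in \cite{MR1} obtains weak solutions by parabolic regularization and
then builds the solution again, facet by facet. Eight kinds of facets are
distinguished. Interacting facets obey a system of ODE's, which is singular
when they are created, and this case calls for a comparison argument. The
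singular problem is a subject in its own right, see \cite{GGKO}. Almost
classical solutions were later constructed for the total variation flow
\cite{KMR}, which has just one singular slope; see also \cite{BF}, \cite{BCNO}
for the structure of that flow. General monotone nonlinearities were treated
for convex data in \cite{MR2}. For two singular slopes, Matusik and Rybka
\cite{MaR} proved that there are finitely many curved facets at almost every
time. We know of no other proof of the theorem for (\ref{eq}).

We follow the intervals {\it between} the facets, which we call gaps. The
solution is taken from the abstract theory of gradient flows, so the creation
and collisions of facets never have to be resolved. Two observations replace
that analysis. Firstly, the slope is frozen on the gaps, the gaps shrink
without splitting, and the variation of the slope does not grow. This is easy
for one implicit time step and it is stable under $L_1$ limits. Secondly, the
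velocity can change abruptly only if a gap is lost or the variation drops by at
least $\pi/2$. Both events can occur only finitely often.

Several ingredients are borrowed. The use of the minimal section of a
subdifferential to find facet velocities goes back to Fukui and Giga \cite{FG},
see also \cite{GP}. The flux at the ends of a facet is read off from its
continuity, as in \cite{MaR}. Lemma \ref{L1} is a version of the $L_1$
contraction of Brezis and Strauss \cite{BS}. The shrinking of gaps is analogous
to the nonincrease of the mushy region in the Stefan problem \cite{GZ}. The
growth of the faceted set and the decrease of the $\JR$ norm for the
time-discrete problem are stated in \cite[Theorem 4.1]{MR1}, but that paper
does not carry them to the limit. Our contribution is a form of these
properties that passes to the limit at once (Lemmas \ref{step} and
\ref{closed}), and the count of exceptional times (Lemma \ref{persist}). Apart
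from textbook real and convex analysis, the only result we quote is Theorem
\ref{brezis}.

Section \ref{smain} contains the definitions and the statement. The gradient
flow is set up in Section \ref{sex}, the time step is studied in Section
\ref{ssem}, and the proof is completed in \S\ref{sproof}. The remaining parts
are complements: \S\ref{sasym} recovers the convergence to the minimal
solution, and the Appendix comments on the definitions. The facet-by-facet
description of \cite[Theorem 5.1]{MR1} is neither used nor reproved.

\section{The main result}\label{smain}

We identify functions on $S$ with $2\pi$-periodic functions on $\bR$. The
{\it angle} of $u:S\to\bR$ is $\vfi=u_s+s$. Thus $\vfi(s+2\pi)=\vfi(s)+2\pi$,
and $D\vfi$ is a distribution on $S$. Let $V(\vfi)=|D\vfi|(S)$ be its total
variation. If $V(\vfi)<\infty$, we fill in the jumps, so that $\vfi(s)$ is the
closed segment joining $\vfi(s-)$ and $\vfi(s+)$. We put
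$$
\Xi_k(\vfi)=\{s:\ \al_k\in\vfi(s)\},\qquad
\Xi(\vfi)=\bigcup_{k\in\bZ}\Xi_k(\vfi),\qquad U(\vfi)=\bR\setminus\Xi(\vfi).
$$
The set $U(\vfi)$ is open, and its components are the {\it gaps} of $\vfi$. On
each gap, $\vfi$ takes values in a single interval $(\al_k,\al_{k+1})$. A point
of continuity $s$ belongs to $U(\vfi)$ if and only if $\vfi(s)\notin\cA$. A
{\it facet} is a maximal open interval on which $\vfi$ equals a constant from
$\cA$.

\begin{definition}\label{djr}
An angle $\vfi$ is {\it $J$-regular}, $\vfi\in\JR$, if $V(\vfi)<\infty$ and the
number $K(\vfi)$ of components of $\Xi(\vfi)$ in $S$ is finite. We write
$\|\vfi\|_{\JR}=V(\vfi)+K(\vfi)$.
\end{definition}

If $G(\vfi)$ denotes the number of gaps in $S$, then
$K(\vfi)=\max\{G(\vfi),1\}$. On an interval contained in $\Xi(\vfi)$, the angle
has bounded variation and lies in $\cA$ a.e., so it is a step function. Hence,
for $\vfi\in\JR$, finitely many points per period cut $\bR$ into gaps and
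facets. We call these points {\it nodes}, and we call the gaps and facets
{\it pieces}. The set of nodes is $\bigcup_k\partial\Xi_k(\vfi)$. At a node
between two facets, $\vfi$ jumps by at least $\pi/2$.

\begin{definition}\label{dcomp}
For $\vfi\in\JR$, the {\it composition} $\comp\vfi$ is the following function
on the pieces. On a gap it is the constant $J'(\vfi)$. On a facet where
$\vfi=\al$ it is affine. Its value at an endpoint of this facet is
$\al+\frac\pi4$ if $\vfi>\al$ on the piece adjacent to that endpoint, and
$\al-\frac\pi4$ if $\vfi<\al$ there.
\end{definition}

This sums up the cases of \cite[Definition 2.3]{MR1}. That definition also
assigns a set to each node, namely $\partial J(\vfi(s))$ or the segment between
the one-sided limits of the composition. In the situation below, $\comp\vfi$
extends continuously to the nodes, with values in these sets.

\begin{definition}\label{dsol}
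A function $\La\in C([0,T];L_2(S))$ with $\La(\cdot,0)=\La_0$ and
$\La_s\in L_\infty(0,T;TV(S))$ is a {\it weak solution} of (\ref{eq}) if there
is $\Om$ such that $\Om-s\in L_1(0,T;W^1_1(S))$,
$\Om\in\partial J(\La_s+s)$ a.e., and $\La_t=\Om_s$ in distributions.

Write $\vfi(t)=\La_s(\cdot,t)+s$. A weak solution is {\it almost classical} if
$\|\vfi(t)\|_{\JR}$ is bounded on $(0,T)$, $\Om(\cdot,t)=\comp\vfi(t)$, and
there is a finite set $N$ such that
\begin{equation}\label{point}
\La_t(s,t)=\frac{\partial}{\partial s}\big[\comp\vfi(t)\big](s)
\end{equation}
in the classical sense whenever $t\in(0,T)\setminus N$ and $s$ is not a node of
$\vfi(t)$.
\end{definition}

\noindent{\bf Remark.} At three places we state the definitions as they are
used in the proofs of \cite{MR1}, rather than as they are worded there. The
corners of $J$ are repeated periodically. A $J$-regular function may have jumps
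of both signs. The points excluded in (\ref{point}) include the common
endpoints of adjacent facets. We show in \S\ref{sdef} that these readings are
forced.

\begin{theorem}\label{main}
Let $\La_0$ be absolutely continuous on $S$, with $\vfi_0=\La_{0,s}+s\in\JR$.
For every $T>0$, problem (\ref{eq}) has exactly one weak solution, and this
solution is almost classical. Moreover, $\|\vfi(t)\|_{\JR}$ is nonincreasing in
$t$, and $N$ can be chosen independently of $T$, with at most
$\|\vfi_0\|_{\JR}$ elements.
\end{theorem}

This is \cite[Theorem 2.2]{MR1}, supplemented with a bound on the number of
exceptional times.

\section{Existence of solutions}\label{sex}

We rely on the following classical facts, see \cite[Theorems 3.1, 3.2, 3.6 and
Corollary 4.4]{B}. The symbol $\partial^0E(u)$ denotes the element of least
norm in $\partial E(u)$.

\begin{theorem}\label{brezis}
Let $H$ be a Hilbert space, let $E:H\to(-\infty,+\infty]$ be convex and lower
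semicontinuous, and let $E(\La_0)<\infty$. There is a continuous
$\La:[0,\infty)\to H$, with $\La(0)=\La_0$ and $\La\in W^1_2(0,T;H)$ for all
$T$, such that:

(i) for every $t>0$ the set $\partial E(\La(t))$ is nonempty and
$\frac{d^+}{dt}\La(t)=-\partial^0E(\La(t))$; the norm of this vector is
nonincreasing in $t$;

(ii) $\La(t)=\lim_{n\to\infty}
\big({\rm Id}+\frac{t-t'}n\,\partial E\big)^{-n}\La(t')$ for $0\le t'<t$.
\end{theorem}

We take $H=L_2(S)$ and
$$
E(u)=\int_0^{2\pi}J(u_s+s)\,ds-2\pi u(0)\quad\hbox{for }u\in W^1_2(S),\qquad
E(u)=+\infty\quad\hbox{otherwise}.
$$
By (\ref{jot}), $J(p)-p^2/2$ is bounded. So $E$ is convex and continuous on
$W^1_2(S)$, and any $L_2$-bounded set on which $E$ is bounded above is bounded
in $W^1_2(S)$. It follows that $E$ is lower semicontinuous on $H$. From now on,
$\La$ is the function given by Theorem \ref{brezis} and $\vfi(t)$ is its angle.

A {\it flux} of $u\in W^1_2(S)$ is a function $\Om$ such that
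$\Om-s\in W^1_2(S)$ and $\Om\in\partial J(u_s+s)$ a.e. In particular, fluxes
are continuous.

\begin{lemma}\label{subdiff}
For $u\in W^1_2(S)$ we have
$\partial E(u)=\{-\Om_s:\ \Om\hbox{ is a flux of }u\}$.
\end{lemma}

\begin{proof}
Let $\vfi=u_s+s$. If $\Om-s$ and $v$ belong to $W^1_2(S)$, integration by parts
gives
$$
E(u+v)-E(u)+\int_S\Om_sv=F(v_s),\qquad\hbox{where}\quad
F(q)=\int_0^{2\pi}\big[J(\vfi+q)-J(\vfi)-\Om q\big].
$$
If $\Om$ is a flux, then $F\ge0$, hence $-\Om_s\in\partial E(u)$.

Conversely, let $f\in\partial E(u)$. Testing with constants gives
$\int_Sf=-2\pi$. Thus $\Om(s)=-\int_0^sf$ satisfies $\Om-s\in W^1_2(S)$, and
$F(q)\ge0$ for all $q\in L_2(0,2\pi)$ with $\int q=0$. The function
$m\mapsto\inf\{F(q):\int q=m\}$ is finite and convex on $\bR$ and vanishes at
$0$. If $c$ is a subgradient at $0$, then $F(q)\ge c\int q$ for all $q$. Taking
for $q$ rational multiples of characteristic functions, we get
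$\Om+c\in\partial J(\vfi)$ a.e.
\end{proof}

\begin{lemma}\label{minimal}
Suppose that $u$ has a flux and that its angle $\vfi$ is $J$-regular. Then
exactly one flux $\Om$ of $u$ is affine on every piece. It coincides with
$\comp\vfi$, and $\partial^0E(u)=-\Om_s$.
\end{lemma}

\begin{proof}
On a gap every flux equals $J'(\vfi)$. Let $x$ be an endpoint of a facet where
$\vfi=\al$. If $\vfi>\al$ on the adjacent piece, then every flux is at least
$\al+\frac\pi4$ there and at most $\al+\frac\pi4$ on the facet. So it equals
$\al+\frac\pi4$ at $x$. If $\vfi<\al$ on the adjacent piece, we get
$\al-\frac\pi4$ in the same way.

Now take any flux and replace it on each facet by the affine function with the
same endpoint values. The result is a flux, since $\partial J(\al)$ is an
interval, and it equals $\comp\vfi$. The replacement does not increase
$\int_S\Om_s^2$, so Lemma \ref{subdiff} gives the last claim.
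\end{proof}

\begin{lemma}\label{unique}
Problem (\ref{eq}) has at most one weak solution.
\end{lemma}

\begin{proof}
For two weak solutions put $v=\La^1-\La^2$ and $z=\Om^1-\Om^2$. Then $v$ and
$v_s$ are bounded, $z$ is periodic, and $v_t=z_s$ is integrable. By
monotonicity of $\partial J$,
$$
\frac12\|v(t)\|_{L_2}^2=\int_0^t\!\!\int_S z_sv=-\int_0^t\!\!\int_S zv_s\le0 .
\qedhere
$$
\end{proof}

\section{The semi-discretization}\label{ssem}

In this section we show that $\vfi(t)$ remains $J$-regular. The property that
we propagate is the following.

\begin{definition}\label{dprec}
For angles $\vfi,\psi$ of finite variation we write $\vfi\preceq\psi$ if

(a) $V(\vfi)\le V(\psi)$;

(b) $\vfi=\psi$ on $U(\vfi)$, and hence $U(\vfi)\subset U(\psi)$;

(c) for each gap $I$ of $\psi$, the set $I\cap U(\vfi)$ is an interval or is
empty.
\end{definition}

By (b) and (c), each gap of $\vfi$ lies in a gap of $\psi$, and distinct gaps
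lie in distinct gaps. So $\preceq$ is transitive, and $\vfi\preceq\psi$ implies
$G(\vfi)\le G(\psi)$ and $\|\vfi\|_{\JR}\le\|\psi\|_{\JR}$. For one time step,
both (a) and (c) will come from the next inequality.

\begin{lemma}\label{L1}
Let $h>0$. For $i=1,2$, let $\vfi_i\in L_1(a,b)$ and $\Om_i\in W^2_1(a,b)$
satisfy $\Om_i\in\partial J(\vfi_i)$ a.e., and put
$\psi_i=\vfi_i-h\Om_{i,ss}$. Suppose that $z=\Om_1-\Om_2$ either vanishes at
$a$ and $b$, or extends to a $C^1$ function of period $b-a$. Then
$$
\int_a^b|\vfi_1-\vfi_2|\le\int_a^b|\psi_1-\psi_2| .
$$
\end{lemma}

\begin{proof}
In the periodic case we regard $[a,b]$ as a circle. Let $C$ be a component of
$\{z>0\}$. Either $z$ vanishes at both ends of $C$, or $C$ is the whole circle.
In both cases $\int_Cz_{ss}\le0$. By monotonicity, $\vfi_1\ge\vfi_2$ a.e. in
$C$, so
$$
\int_C|\vfi_1-\vfi_2|=\int_C(\psi_1-\psi_2)+h\int_Cz_{ss}\le\int_C|\psi_1-\psi_2| .
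$$
The components of $\{z<0\}$ are treated symmetrically. Almost everywhere on
$\{z=0\}$ we have $z_{ss}=0$, hence $\vfi_1-\vfi_2=\psi_1-\psi_2$. It remains
to sum up.
\end{proof}

\begin{lemma}\label{step}
Let $v\in W^1_2(S)$ have an angle $\psi$ of finite variation, and let $h>0$.
Then the angle $\vfi$ of $u=({\rm Id}+h\,\partial E)^{-1}v$ satisfies
$\vfi\preceq\psi$.
\end{lemma}

\begin{proof}
By Lemma \ref{subdiff}, $u-v=h\Om_s$ for a flux $\Om$ of $u$. Thus
$\Om-s\in W^2_2(S)$ and
\begin{equation}\label{res}
\vfi-h\Om_{ss}=\psi .
\end{equation}

(a) Apply Lemma \ref{L1} on $(0,2\pi)$ to $(\vfi,\Om)$ and its translate by
$\delta>0$. This gives
$$
\int_0^{2\pi}|\vfi(s+\delta)-\vfi(s)|\,ds\le
\int_0^{2\pi}|\psi(s+\delta)-\psi(s)|\,ds\le\delta\,V(\psi).
$$
Dividing by $\delta$ and letting $\delta\to0$, we obtain $V(\vfi)\le V(\psi)$.

(b) On a gap of $\vfi$ the flux is constant, so $\vfi=\psi$ there by
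(\ref{res}).

(c) Let $I$ be a gap of $\psi$, let $\beta$ be the constant value of $J'(\psi)$
on $I$, and let $x<y$ belong to $I\cap U(\vfi)$. By (b),
$\Om(x)=\Om(y)=\beta$. The pair $(\psi,\beta)$ also solves (\ref{res}) on
$(x,y)$. Applying Lemma \ref{L1} to $(\vfi,\Om)$ and $(\psi,\beta)$, we get
$\vfi=\psi$ on $(x,y)$. Hence $(x,y)\subset U(\vfi)$.
\end{proof}

\begin{lemma}\label{closed}
If $\vfi_n\preceq\psi$ and $\vfi_n\to\vfi$ in $L_1(0,2\pi)$, then
$\vfi\preceq\psi$.
\end{lemma}

\begin{proof}
Property (a) is the lower semicontinuity of the variation. After passing to a
subsequence, almost every $s$ is {\it good}, meaning that all our functions are
continuous at $s$ and $\vfi_n(s)\to\vfi(s)$. If $s\in U(\vfi)$ is good, then
for large $n$ we have $\vfi_n(s)\notin\cA$, so $s\in U(\vfi_n)$ and
$\vfi_n(s)=\psi(s)$. This gives (b).

Let $x<y$ be good points of $I\cap U(\vfi)$, where $I$ is a gap of $\psi$. For
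large $n$ both lie in $U(\vfi_n)$, so $\vfi_n=\psi$ on $(x,y)$. Therefore
$\vfi=\psi$ on $(x,y)$, and $(x,y)\subset U(\vfi)$. Since $I\cap U(\vfi)$ is
open and good points are dense, (c) follows.
\end{proof}

\begin{proposition}\label{mono}
We have $\vfi(t)\preceq\vfi(t')$ for $0\le t'\le t$. In particular,
$\vfi(t)\in\JR$, and $V(\vfi(t))$, $G(\vfi(t))$ and $\|\vfi(t)\|_{\JR}$ are
nonincreasing. Moreover, $\La_s$ is bounded on $S\times[0,\infty)$, and
$t\mapsto\vfi(t)$ is continuous in $L_1(0,2\pi)$.
\end{proposition}

\begin{proof}
For $u\in W^1_2(S)$ the derivative $u_s$ has mean zero, so a bound on
$V(u_s+s)$ bounds $u_s$ in $L_\infty$. Under such a bound, Helly's theorem
shows that $L_2$ convergence of functions implies $L_1$ convergence of their
angles.

Suppose that $V(\vfi(t'))<\infty$. By Lemma \ref{step} and transitivity, the
angles $\vfi_n$ of the approximations in Theorem \ref{brezis}\,(ii) satisfy
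$\vfi_n\preceq\vfi(t')$. They converge to $\vfi(t)$ in $L_1$, so
$\vfi(t)\preceq\vfi(t')$ by Lemma \ref{closed}. The case $t'=0$ shows that the
variation is finite at all times, so the argument applies to every $t'$. The
last two claims follow from the first paragraph and the continuity of $\La$ in
$L_2(S)$.
\end{proof}

\section{Analysis of solutions}\label{sas}

\subsection{Exceptional times}

Write $U(t)$, $G(t)$, $V(t)$ for $U(\vfi(t))$, $G(\vfi(t))$, $V(\vfi(t))$. We
define
$$
N=\Big\{t>0:\ G\hbox{ is discontinuous at }t,\ \hbox{ or }\
V(t-)-V(t)\ge\frac\pi2\Big\}.
$$
Both $G$ and $V$ are nonnegative and nonincreasing, and $G$ is integer valued.
Hence
\begin{equation}\label{count}
\#N\le G(0)+\frac2\pi V(0)\le\|\vfi_0\|_{\JR}.
\end{equation}

\begin{lemma}\label{persist}
Let $t_0\in(0,\infty)\setminus N$, and let $B$ be a compact interval contained
in a piece of $\vfi(t_0)$. Then, for every $t$ close enough to $t_0$, $B$ is
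contained in a piece of $\vfi(t)$.
\end{lemma}

\begin{proof}
{\it Step 1.} Put $d(p)={\rm dist}(p,\cA)$. By Proposition \ref{mono}, the
quantity
$$
\int_0^{2\pi}d(\vfi(t))\,ds=\int_{U(t)\cap(0,2\pi)}d(\vfi_0)\,ds
$$
is continuous in $t$. The sets $U(t)$ are nested and $d(\vfi_0)>0$ a.e. in
$U(0)$. So the measure of $U(t)\cap(0,2\pi)$ is continuous in $t$ as well.

Since $G$ is constant near $t_0$, inclusion matches the gaps of $\vfi(t)$ one
to one with those of $\vfi(t_0)$. Therefore the endpoints of the gaps are
continuous at $t_0$. This proves the lemma when $B$ lies in a gap.

{\it Step 2.} Let $B$ lie in a facet of $\vfi(t_0)$. By Step 1, $B$ is at a
positive distance from $U(t)$ for $t$ near $t_0$. Suppose that $B$ contains a
node of $\vfi(t_n)$ for some sequence $t_n\to t_0$. For large $n$ this node
separates two facets, so $|D\vfi(t_n)|(B)\ge\frac\pi2$. Lower semicontinuity of
the variation on the open set $S\setminus B$ gives
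$$
\liminf_{n\to\infty}V(t_n)\ge\frac\pi2+|D\vfi(t_0)|(S\setminus B)
=\frac\pi2+V(t_0).
$$
On the other hand, $\limsup V(t_n)\le V(t_0-)$, because $V$ is nonincreasing.
This contradicts $t_0\notin N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sproof}

Let $t>0$. By Theorem \ref{brezis}\,(i) and Lemma \ref{subdiff}, $\La(t)$ has a
flux, and by Proposition \ref{mono} its angle is $J$-regular. Lemma
\ref{minimal} now shows that $\Om(\cdot,t):=\comp\vfi(t)$ is a flux and that
\begin{equation}\label{right}
\frac{d^+}{dt}\La(t)=\Om_s(\cdot,t)\quad\hbox{in }L_2(S),\qquad
\|\Om_s(\cdot,t)\|_{L_2}\ \hbox{ is nonincreasing in }t.
\end{equation}
Also $\Om-s$ is bounded, since $|\Om-\vfi|\le\frac\pi4$.

Fix $t_0\in(0,\infty)\setminus N$. We claim that
\begin{equation}\label{cont}
\Om(\cdot,t)\to\Om(\cdot,t_0)\quad\hbox{uniformly, as }t\to t_0 .
\end{equation}
Let $t_n\to t_0$. By (\ref{right}), the functions $\Om(\cdot,t_n)-s$ are
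bounded in $W^1_2(S)$. Along a subsequence, $\Om(\cdot,t_n)$ converges
uniformly to some $\Om^*$ with $\Om^*-s\in W^1_2(S)$, and
$\vfi(t_n)\to\vfi(t_0)$ a.e. The graph of $\partial J$ is closed, so $\Om^*$ is
a flux of $\La(t_0)$. By Lemma \ref{persist}, $\Om^*$ is affine on every piece
of $\vfi(t_0)$. Thus $\Om^*=\Om(\cdot,t_0)$ by Lemma \ref{minimal}, and
(\ref{cont}) follows.

In particular $\Om$ is measurable. Since $\Om_s=\La_t\in L_2(S\times(0,T))$,
the function $\La$ is a weak solution, with $\Om=\comp\vfi$. It is the only
one, by Lemma \ref{unique}.

Finally, suppose that $s_0$ is not a node of $\vfi(t_0)$, and choose a compact
interval $B$ around $s_0$ inside a piece. By Lemma \ref{persist}, for $t$ near
$t_0$ the function $\Om(\cdot,t)$ is affine on $B$. Its slope $\sigma(t)$ is
continuous at $t_0$, by (\ref{cont}). Integrating (\ref{right}), we obtain
$$
\La(s,t)-\La(s,t_0)=\int_{t_0}^t\sigma(t')\,dt'
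$$
for a.e. $s\in B$, and then for all $s\in B$ by continuity in $s$. Hence
$\La_t(s_0,t_0)$ exists and equals $\sigma(t_0)=\Om_s(s_0,t_0)$, which is
(\ref{point}). The remaining assertions are contained in Proposition \ref{mono}
and (\ref{count}). \qed

\subsection{Asymptotic behavior of facets}\label{sasym}

The same tools give the full faceting, the convexification and the convergence
found in \cite[Section 5]{MR1}. Let $\bar\vfi$ be the angle of the minimal
solution, that is, $\bar\vfi=\al_k$ on $(\al_k-\frac\pi4,\al_k+\frac\pi4)$. Put
$t_*=\max(N\cup\{0\})$.

\begin{proposition}\label{asym}
For $t>t_*$, the angle $\vfi(t)$ is a nondecreasing step function with exactly
four facets in $S$. Moreover, $\vfi(t)\to\bar\vfi$ in $L_1(0,2\pi)$ as
$t\to\infty$.
\end{proposition}

\begin{proof}
Since $\frac d{dt}\int_S\La=2\pi$ and $\La_s$ is bounded, we have
$|\La-t|\le C$. On $U(t)$ the velocity vanishes at all earlier times, so
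$\La(\cdot,t)=\La_0$ there. Hence $G(t)=0$ for large $t$, and thus for all
$t>t_*$.

For these $t$, continuity of the flux forces all jumps of $\vfi(t)$ to be
$\pm\frac\pi2$. So $\frac2\pi V(t)$ is the number of facets. The function $V$
is nonincreasing and lower semicontinuous, hence right continuous. By the
definition of $N$, it is therefore constant on $(t_*,\infty)$. Lemma
\ref{persist} and the $L_1$ continuity of $\vfi$ now show that the facets move
continuously and keep their values. So $\Om_s$ keeps its sign on each of them.

On a facet where $\vfi=\al$ we have $\La+\frac12s^2=\al s+\tau(t)$, with
$\dot\tau=\Om_s$. The facet stays in a bounded region, because
$|\al-s|=|\La_s|\le C$ on it. Hence $\tau=t+O(1)$, and consequently $\Om_s>0$
on every facet. This means that $\vfi(t)$ is nondecreasing, so it has four
facets.

If $L_k$ are their lengths, then $\dot\tau_k=\pi/(2L_k)$ and
$$
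\|\Om_s-1\|_{L_2}^2=\|\Om_s\|_{L_2}^2-2\pi=\frac\pi2\sum_{k=1}^4(\dot\tau_k-1).
$$
This quantity is nonnegative, nonincreasing and integrable at infinity, so it
tends to $0$. Thus $L_k\to\frac\pi2$, and
$\vfi(t)-\bar\vfi(\cdot+c(t))\to0$ in $L_1$ for some shifts $c(t)$. The mean of
$\vfi(t)-s$ is zero and that of $\bar\vfi(s+c)-s$ is $c$. Therefore
$c(t)\to0$.
\end{proof}

\section{Appendix}

\subsection{On the definitions}\label{sdef}

We justify the three readings announced in Section \ref{smain}.

\smallskip
1. The formula displayed in \cite{MR1} is
$J(p)=\frac\pi4\sum_{k=0}^3|p-\al_k|$, with angles understood modulo $2\pi$. On
$[-\pi,\pi]$ it agrees with (\ref{jot}), up to an additive constant. The
continuation $\partial J(p+2\pi)=\partial J(p)+2\pi$ is used in the proof of
Lemma 3.4 of that paper. It is also needed for $\Om=s$ to be a flux of the
minimal solution.

\smallskip
2. In \cite[Definition 2.2]{MR1}, a $J$-regular function is written as a
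difference of two monotone functions, one of them continuous. Taken literally,
this would give all jumps the same sign, and the flow does not preserve that
property. Indeed, let $\vfi_0$ be smooth and cross the levels in $\cA$
transversally, at least once downwards. For small $t>0$ all gaps survive, since
the measure of $U(t)$ is continuous. The two gaps adjacent to a crossing carry
different values of the flux, so they must have separated. From one of them to
the other, $\vfi(t)$ changes only by jumps. The net change is negative at a
downward crossing and positive at an upward one, so jumps of both signs occur.
The clause is absent from \cite{KMR}, and omitting it enlarges the class of
data.

\smallskip
3. In \cite[Definition 2.4]{MR1} the excluded set is written as $\partial\Xi$,
while the proof in \S5.5 there excludes all endpoints of facets, that is,
$\bigcup_k\partial\Xi_k$. The latter is the correct set. To see this, let
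$\vfi_0$ be a nondecreasing step function with four facets of unequal lengths
and no gaps. Then $\Xi(\vfi(t))=\bR$ has no boundary. For small $t>0$, the
angle is still nondecreasing, since $V(t)\le2\pi$, and the lengths $L_k$ are
still unequal. So $\Om_s=\pi/(2L_k)$ jumps at some node, and (\ref{point})
cannot hold there.

\subsection{Other choices of function $J$}

Let $J$ be any convex piecewise linear function with a discrete set of corners
$\cA$, such that $\partial J(p+2\pi)=\partial J(p)+2\pi$. Then $J(p)-p^2/2$
grows at most linearly, which suffices in Section \ref{sex}. The proof of
Theorem \ref{main} applies with two changes. The numbers $\al\pm\frac\pi4$
become the endpoints of $\partial J(\al)$, and the threshold $\frac\pi2$
becomes the least distance $\delta$ between points of $\cA$. The number of
exceptional times is then at most $G(\vfi_0)+V(\vfi_0)/\delta$.

\end{document}
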